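\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\def\W{\mathcal W}\def\N{\mathcal N}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\RR{\mathbb R}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bo{\mathbf o}
\DeclareMathOperator{\Rm}{Rm}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Var}{Var}

\title{Noncollapsing and entropy on ancient Ricci flows\\ without a Harnack assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Zhang proved that noncollapsing is equivalent to bounded entropy for ancient Ricci flows satisfying $|{\Rm}|\le CR$ and a consequence of Hamilton's trace Harnack inequality. We remove the second assumption. We also prove the equivalence for strong noncollapsing when $\Ric\ge0$, and for weak noncollapsing on noncompact four-manifolds with no sign or pinching condition. If noncollapsing is defined through averages of the scalar curvature, the equivalence holds in every dimension with no such condition and with sharp dependence of the constants.
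\end{abstract}

\section{Introduction}

Perelman \cite{Per02} showed that a lower bound for his entropy prevents local collapsing. In Section 11 of that paper he asserted the converse for ancient solutions with bounded nonnegative curvature operator. This was proved by Zhang \cite{Z2}. Ma and Zhang \cite{MZ21} then replaced the sign condition by the two assumptions
\begin{equation}\label{MZ}
|{\Rm}|\le CR,\qquad |\nabla\ell|^2+R\le C\ell/\tau ,
\end{equation}
where $\ell$ is the reduced distance from a fixed point. The second one is a consequence of Hamilton's trace Harnack inequality. Chan, Ma and Zhang \cite{CMZa} obtained bounded entropy whenever a smooth complete blow-down exists along $\ell$-centers, in particular for noncollapsed Type I flows.

All these arguments start from curvature control at the scale $\sqrt\tau$. Without it, noncollapsing and bounded entropy have been treated as different hypotheses. For example, the study of ancient flows with $\Ric\ge0$ in \cite{DWZ} assumes the latter. Bamler, Chan, Ma and Zhang \cite{BCMZ} asked whether the two agree on steady solitons; see \cite{DW} for certain solitons of cohomogeneity one. In this paper we prove the equivalence without assuming any decay of the curvature.

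We first fix the terminology. An \emph{ancient flow} is a complete connected Ricci flow $(M^n,g(t))_{t\le T}$ with bounded curvature on each compact time interval. It has $R\ge0$ by \cite{Ch}. We write $\bx=(x,t)$ for points of space-time, $|\cdot|$ for volume, and $\Box=\partial_t-\Delta$. For $s=t-\tau<t$, the conjugate heat kernel measure is
\[
d\nu_{\bx;s}=K(\bx\,|\,\cdot,s)\,dg_s=(4\pi\tau)^{-n/2}e^{-f}dg_s .
\]
We let $d^\sigma(\bx,\by)$ be the $L^1$ Wasserstein distance between $\nu_{\bx;\sigma}$ and $\nu_{\by;\sigma}$ with respect to $g(\sigma)$.

\begin{Definition}
Perelman's entropy and the Nash entropy based at $\bx$ are
\[
\W_\bx(\tau)=\int\big(\tau(|\nabla f|^2+R)+f-n\big)\,d\nu_{\bx;t-\tau},\qquad
\N_\bx(\tau)=\int f\,d\nu_{\bx;t-\tau}-\frac n2 .
\]
Put $W=\inf_{\bx,\tau}\W_\bx(\tau)$, which equals $\inf_{\bx,\tau}\N_\bx(\tau)$ by \cite[\S4]{MZ21}. The flow has \emph{bounded entropy} if $W>-\infty$.
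\end{Definition}

\begin{Definition}
The flow is \emph{weakly $\kappa$-noncollapsed} if $|B_t(x,r)|\ge\kappa r^n$ for every ball with $|{\Rm}|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$. It is \emph{strongly $\kappa$-noncollapsed} if the same bound holds for every ball on which $R(\cdot,t)\le r^{-2}$.
\end{Definition}

Bounded entropy implies both properties with $\kappa=c(n)e^W$ \cite[Theorem 6.1]{Bam20a}; see also \cite{Z1}. Our main theorem gives the converse.

\begin{Theorem}\label{main}
Suppose that an ancient flow satisfies one of the following.
\begin{enumerate}[(1)]
\item It is weakly $\kappa$-noncollapsed and $|{\Rm}|\le\Lambda R$.
\item It is strongly $\kappa$-noncollapsed and $\Ric\ge-\lambda Rg$, where $\lambda\ge0$ and $(n-4)\lambda<1$.
\item It is weakly $\kappa$-noncollapsed, $n=4$, and $M$ is noncompact.
\end{enumerate}
Then $W\ge-C$, where $C$ depends only on $n$, $\kappa$, and on $\Lambda$ or $\lambda$.
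\end{Theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Part (1) is the main theorem of \cite{MZ21} without the second assumption in \eqref{MZ}. For weak noncollapsing, the first assumption cannot be dropped.
\item Part (2) contains the case $\Ric\ge0$. In it, ``strongly'' cannot be replaced by ``weakly''.
\item Part (3) is false for compact four-manifolds and for noncompact manifolds of dimension at least five. The examples for these three remarks are in Section 6.
\end{enumerate}

Call an ancient flow \emph{pinched} if it satisfies the curvature condition of (1) or of (2). In either case $|{\Ric}|\le CR$. Our substitute for Hamilton's inequality is the following.

\begin{Theorem}\label{harnack}
For all $Y$ and $D\ge1$ there is $\epsilon>0$, depending also on $n$ and on $\Lambda$ or $\lambda$, with the following property. Let $\bx=(x,t)$ be a point of a pinched flow with $\N_\bx(r^2)\ge-Y$ and $R(\bx)\le\epsilon r^{-2}$. Then
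\[
R(\by)\le\epsilon^{-1}R(\bx)
\]
for all $\by=(y,s)$ with $t-Dr^2\le s\le t-D^{-1}r^2$ and $d^{\,t-Dr^2}(\bx,\by)\le Dr$.
\end{Theorem}

The idea is as follows. If the entropy is very negative, then at some scale the flow is close to a static Ricci-flat space of small but positive volume ratio. This contradicts noncollapsing unless curvature is hidden in the singular set of that space. To exclude this, we divide the curvature by $R(\bx)$ and pass to a linear equation. The Bianchi identity and the pinching show that its solution has no source on the singular set. The general scheme, linearization combined with induction on a density, is classical in geometric regularity theory. The limits are supplied by Bamler's structure theory \cite{Bam20c}, whose extension to noncompact flows is explained in \cite[Appendix A]{Bam21}.

We do not know whether strong noncollapsing alone implies bounded entropy when $n\ge5$, or when $n=4$ and $M$ is compact. We can, however, remove every extra hypothesis if the supremum of $R$ is replaced by its averages, as in Topping's form of the noncollapsing theorem \cite{Top}. Call $B_t(x,r)$ \emph{admissible} if
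\[
\int_{B_t(x,s)}R\,dg_t\le s^{-2}|B_t(x,s)|\quad\text{for all } 0<s\le r .
\]
Let $\bar\kappa$ be the infimum of $r^{-n}|B_t(x,r)|$ over all admissible balls.

\begin{Theorem}\label{mean}
Every ancient flow satisfies $c(n)e^W\le\bar\kappa\le C(n)e^W$. In particular, $\bar\kappa>0$ if and only if the entropy is bounded.
\end{Theorem}

The new part is the upper bound. The lower bound follows from \cite{CMZb} by a standard argument.

Section 2 collects heat kernel estimates and describes static limits. Section 3 treats the linear equation, and Section 4 proves Theorem \ref{harnack}. Theorems \ref{main} and \ref{mean} are proved in Section 5. Section 6 concerns steady solitons.

\section{Heat kernel estimates and static limits}

We use the following estimates of Bamler \cite{Bam20a} and Hein--Naber \cite{HN14}. For the noncompact case see \cite{MZ21,CMZa,Bam21}. Here $\bx=(x,t)$ and $\tau=t-s>0$.

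\begin{enumerate}[(H1)]
\item $d^\sigma$ is nondecreasing in $\sigma$. There is a point $z$, called a \emph{center} of $\bx$ at time $s$, with $\int d_s^2(z,\cdot)\,d\nu_{\bx;s}\le H_n\tau$. Also $\Var_{\nu_{\bx;s}}(\phi)\le2\tau\int|\nabla\phi|^2d\nu_{\bx;s}$.
\item $\int(|\nabla f|^2+R)\,d\nu_{\bx;s}\le n/(2\tau)$. Moreover $\N_\bx(0+)=0$ and $-n/2\le\tau\N_\bx'(\tau)\le0$.
\item If $\bx,\by$ have times in $[\sigma,\sigma+D]$ and $d^\sigma(\bx,\by)\le D$, then $|\N_\bx(\tau)-\N_\by(\tau)|\le C(n,D)\tau^{-1/2}$ for $\tau\ge1$. This follows from (H2) and \cite[Corollary 5.11]{Bam20a}.
\item $K(\bx\,|\,\cdot,s)\le C(n)\tau^{-n/2}e^{-\N_\bx(\tau)}$ and $|B_t(x,Dr)|\le C(n,D)e^{\N_\bx(r^2)}r^n$.
\item If $d^\sigma(\bx,\by)\le Dr$ and $\nu_{\by;\sigma-r^2}(S)\ge\beta>0$, then $\nu_{\bx;\sigma-r^2}(S)\ge c(\beta,D)>0$.
\end{enumerate}

To see (H5), recall from \cite[Theorem 4.1]{Bam20a} that $q\mapsto\Phi^{-1}(\nu_{(q,\sigma);\sigma-r^2}(S))$ is $r^{-1}$-Lipschitz, where $\Phi$ is a Gaussian distribution function. Then apply Markov's inequality to an optimal coupling of $\nu_{\bx;\sigma}$ and $\nu_{\by;\sigma}$.

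Since $\Box R=2|{\Ric}|^2$, we also have
\begin{equation}\label{duhamel}
R(\bx)=\int R\,d\nu_{\bx;s}+2\int_s^t\!\!\int|{\Ric}|^2d\nu_{\bx;t'}\,dt' .
\end{equation}

Given $\bo$ at time $0$, choose a center $z$ of $\bo$ at time $-3$. Put $A=\sqrt{3H_n}\ge1$ and
\[
u_\bo(\by)=\int d_{-3}(z,\cdot)\,d\nu_{\by;-3}.
\]
This function is proper on $M\times[-3,0]$, and
\begin{equation}\label{u}
\Box u_\bo=0,\qquad|\nabla u_\bo|\le1,\qquad u_\bo(\bo)\le A,\qquad d^{-3}(\bo,\by)\le A+u_\bo(\by).
\end{equation}

A \emph{quiet sequence} is a sequence of ancient $n$-dimensional flows with points $\bx_i$ at time $1$ such that $\inf_i\N_{\bx_i}(1)>-\infty$ and $R(\bx_i)\to0$. By \eqref{duhamel}, its limit is Ricci-flat. The next statement collects \cite[Theorems 2.4, 2.5, 2.10, 2.11, 2.16, 2.18, 2.46]{Bam20c}, together with the results on smooth convergence and change of base point in \cite{Bam20b}. Put $I=(-\infty,1)$.

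\begin{Proposition}[Bamler]\label{bam}
A quiet sequence has a subsequence converging to a static flow on a locally compact length space $X$. This space is the completion of a connected Ricci-flat $n$-manifold $(\cR,g)$, and the following hold.
\begin{enumerate}[(a)]
\item $\cS=X\setminus\cR$ has Minkowski dimension at most $n-4$, and locally $|B(q,r)|\le Cr^n$.
\item The flows converge smoothly on $\cR\times I$, through time-preserving embeddings $\psi_i$ of an exhaustion. The kernels $K(\bx_i\,|\,\cdot)$ converge there to a positive function with unit integral on each time slice.
\item Every bounded solution of the heat equation on $\cR$ is the heat flow of its initial value. In particular, the heat kernel of the limit is the minimal heat kernel of $\cR$, which is symmetric and has unit mass.
\item The Nash entropy $\N_q(\tau)$ of the limit is continuous in $q\in X$ and nonincreasing in $\tau$. For $q\in\cR$ it is the limit of $\N_{\psi_i(q,t)}(\tau)$. A point $q$ lies in $\cR$ if and only if $\N_q(0+)=0$.
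\item If $\N_q$ is constant, then $X$ is a metric cone with vertex $q$, and $\nabla^2d^2(q,\cdot)=2g$ on $\cR$.
\item If $n=4$, then $X$ is a smooth orbifold with isolated singularities.
\end{enumerate}
\end{Proposition}

By (a), there are Lipschitz functions $0\le\chi_j\le1$ vanishing near $\cS$ such that $\chi_j\to1$ on $\cR$ and $\nabla\chi_j\to0$ in $L^2$ on bounded sets. So if $X$ is a smooth Riemannian manifold, the heat kernel in (c) is the usual one, and $\cS=\emptyset$ by (d).

Let $\by$ have time $s$. We call $\bx$ an \emph{$r$-successor} of $\by$ if $\bx$ has time $s+r^2$ and $d^{s-r^2}(\bx,\by)\le D_nr$. The dimensional constant $D_n$ is fixed in the next proof.

\begin{Lemma}\label{succ}
In the setting of Proposition \ref{bam}, let $\by_i$ have times $s_i\to s<1$, and suppose that $d^\sigma(\bx_i,\by_i)$ is bounded for some $\sigma<s$. After passing to a subsequence, there is $p\in X$ with the following property. If $0<r<\sqrt{1-s}$ and $p'\in B(p,r)\cap\cR$, then $\psi_i(p',s_i+r^2)$ is an $r$-successor of $\by_i$ for large $i$.

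For $q\in\cR$, the points $\by_i=\psi_i(q,s_i)$ satisfy the hypothesis, and one may take $p=q$.
\end{Lemma}

\begin{proof}
By (H2)--(H4), a subsequence of $K(\by_i\,|\,\cdot)$ converges smoothly on $\cR\times(-\infty,s)$. The limit $G$ solves the backward heat equation and is bounded on compact time intervals. Applying (H5) to complements of large compact subsets of $\cR$ gives $\int G(\cdot,\sigma-1)=1$. Then (c) gives $\int G(\cdot,t)=1$ for all $t<s$. Write $G_t$ for these probability measures.

By Fatou's lemma and (H2), $\int|\nabla G|^2/G\le n/(2(s-t))$. Integrating by parts with the cutoffs $\chi_j$, we obtain, for every bounded $1$-Lipschitz function $\phi$ on $X$,
\[
\Big|\frac d{dt}\int\phi\,dG_t\Big|\le\int|\nabla G|\le\sqrt{\frac n{2(s-t)}} .
\]
So $G_t$ converges to a probability measure as $t\uparrow s$. The Poincar\'e inequality in (H1) passes to the limit for test functions compactly supported in $\cR$. Since $G(\cdot,t)$ is bounded, the cutoffs extend it to compactly supported Lipschitz functions on $X$. Hence the limit of $G_t$ is a point mass $\delta_p$, and
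\begin{equation}\label{conc}
\int d(p,\cdot)\,dG_t\le\sqrt{2n(s-t)} .
\end{equation}

If $\by_i=\psi_i(q,s_i)$, the geometry near $\by_i$ is uniformly bounded. Thus $\nu_{\by_i;t}$ concentrates near $\psi_i(q,t)$ for $t$ close to $s$. The hypothesis then follows from (b) and (H1), and $p=q$.

Now apply \eqref{conc} both to $\by_i$ and to $\bx_i'=\psi_i(p',s_i+r^2)$. There is a compact set $\Omega\subset B(p,C(n)r)\cap\cR$ whose image at time $s_i-r^2$ has mass greater than $1/2$ for both conjugate heat measures when $i$ is large. Since $d$ is the length metric of $\cR$, this image has diameter at most $3C(n)r$. By (H1), centers of $\by_i$ and $\bx_i'$ lie within $2\sqrt{H_n}\,r$ of it. Therefore $d^{s_i-r^2}(\bx_i',\by_i)\le D_nr$ for a dimensional constant $D_n$.
\end{proof}

\section{The linearized flow on a Ricci-flat cone}

Consider a quiet sequence of pinched flows, with $\Lambda$ or $\lambda$ fixed, and positive numbers $a_i\to0$ with $R(\bx_i)\le a_i$. By \eqref{duhamel}, the pinching and Proposition \ref{bam}(b), the tensors $\Ric/a_i$ are bounded in $L^1_{\rm loc}(\cR\times I)$. They solve linear parabolic systems with converging coefficients. After passing to a subsequence we therefore have smooth convergence
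\[
a_i^{-1}\Ric\to h_0,\qquad a_i^{-1}R\to U=\tr h_0\ge0\qquad\text{on }\cR\times I .
\]
With $\Delta_L$ the Lichnerowicz Laplacian, the limit satisfies
\[
\partial_th_0=\Delta_Lh_0,\qquad\dv h_0=\tfrac12dU,\qquad|h_0|\le CU .
\]
If $\Ric\ge-\lambda Rg$, then $h_0\ge-\lambda Ug$. If $|{\Rm}|\le\Lambda R$, then $\cR$ is flat, and in the same way $\Rm/a_i\to P$. The tensor $P$ satisfies $\partial_tP=\Delta P$, the second Bianchi identity, and $|P|\le\Lambda U$.

Assume in this section that $X=\RR^k\times C(L)$, where $C(L)$ is a metric cone and $m=n-k\ge4$. Let $y_1,\dots,y_k$ be the Euclidean coordinates and $\rho$ the radius on $C(L)$. Assume that on $\cR$
\begin{equation}\label{hess}
\nabla^2y_\alpha=0,\qquad\nabla^2(\rho^2/2)=g-\sum_\alpha dy_\alpha^2 .
\end{equation}
A function on $\cR$ is called locally bounded on a subset of $X$ if it is bounded near each point of that subset, including the singular points.

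\begin{Proposition}\label{linear}
Suppose that $U$ is locally bounded on $\{\rho>0\}\times I$. Then for each $p$ with $\rho(p)=0$ there is a constant $C$ such that
\[
\inf_{B(p,\theta)\cap\cR}U(\cdot,\theta^2)\le C\quad\text{for all }0<\theta\le1/2 .
\]
\end{Proposition}

We reduce this to a Euclidean problem by averaging. The volume measure pushes forward to a multiple of $\rho^{m-1}d\rho\,dy$. Let $\bar w(\rho,y,t)$ be the average of a function $w$ over the link. For $\varphi\in C_c^\infty(\RR^k\times I)$, put
\[
[w](\rho)=[w]_\varphi(\rho)=\iint\bar w\,\varphi\,dy\,dt .
\]

Suppose that $\Box w=\dv V+F$ on $\cR\times I$, with $w,V,F$ locally bounded on $\{\rho>0\}\times I$. Let $\eta(\rho,y,t)$ be a test function supported in $\{\rho>0\}$. Testing with $w\eta^2\chi_j^2$ shows that $\nabla w$ is locally in $L^2$. Testing with $\eta\chi_j$ then shows that the equation holds weakly against $\eta$, even though the support of $\eta$ may meet $\cS$. The same is true of an equation $\dv V=F$. Such equations can therefore be averaged.

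In particular, regard $\bar U$ as a function on $(\RR^m\setminus\{0\})\times\RR^k\times I$ that is radial in the first factor. It is a nonnegative solution of the Euclidean heat equation. The omitted set is closed and polar, so $\bar U$ extends to a locally integrable supersolution; see \cite{Wat}. Thus $\Box\bar U=\mu$ is a nonnegative measure on $\{0\}\times\RR^k\times I$. On $\RR^m$ we have
\[
-\Delta[U]_\varphi=\mu(\varphi)\delta_0+[U]_{\partial_t\varphi+\Delta\varphi},
\]
and the last term is locally integrable. Hence $\rho^{m-2}[U]_\varphi\to c_m\mu(\varphi)$ as $\rho\to0$, where $c_m>0$.

It follows that $[w]_\varphi=O(\rho^{2-m})$ for every $\varphi$ whenever $|w|\le CU$. If also $\Box w=0$, then $(\rho^{m-1}[w]')'=O(\rho)$. So there is a number $c(w)$, depending linearly on $w$ and $\varphi$, with
\begin{equation}\label{res}
[w]=(c(w)+o(1))\rho^{2-m},\qquad\rho[w]'=((2-m)c(w)+o(1))\rho^{2-m}.
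\end{equation}

Put $e_\alpha=\nabla y_\alpha$ and $Z=\nabla(\rho^2/2)$. By \eqref{hess}, the curvature tensor of $\cR$ annihilates these vector fields.

\begin{Lemma}\label{residue}
Let $h$ be a symmetric $2$-tensor on $\cR\times I$ with
\[
|h|\le CU,\qquad\partial_th=\Delta_Lh,\qquad(\dv h)(Z)=\tfrac12Z(\tr h).
\]
Put $w=\tr h$ and $v=\sum_\alpha h(e_\alpha,e_\alpha)$. Then $c(v)=-\frac{m-2}2\,c(w)$.
\end{Lemma}

\begin{proof}
Both $w$ and $v$ solve the heat equation. From \eqref{hess} and the hypotheses,
\begin{align*}
\dv\big(h(Z,\cdot)\big)&=\tfrac12Zw+w-v,\\
(\Delta-\partial_t)\,h(Z,Z)&=2Zw+2w-2v-4\sum_\alpha e_\alpha\big(h(e_\alpha,Z)\big).
\end{align*}
Since $Zw=\dv(wZ)-mw$, both equations can be averaged. Put $b=h(\partial_\rho,\partial_\rho)$ and move all derivatives in $y$ and $t$ onto $\varphi$. This gives
\begin{align}
\rho^{1-m}(\rho^m[b])'&=\tfrac12\rho[w]'+[w]-[v]+O(\rho^{3-m}),\label{ode1}\\
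\rho^{1-m}\big(\rho^{m-1}(\rho^2[b])'\big)'&=2\rho[w]'+2[w]-2[v]+O(\rho^{3-m}).\label{ode2}
\end{align}
Define $B$ by $2B=(2-\frac m2)c(w)-c(v)$. We have $\rho^m[b]=O(\rho^2)$, so \eqref{res} and \eqref{ode1} give
\[
(\rho^m[b])'=(2B+o(1))\rho,\qquad\rho^m[b]=(B+o(1))\rho^2 .
\]
Consequently
\[
\rho^{m-1}(\rho^2[b])'=\rho(\rho^m[b])'+(2-m)\rho^m[b]=((4-m)B+o(1))\rho^2 .
\]
Integrating \eqref{ode2} from $0$ now yields $(4-m)B=(3-m)c(w)-c(v)$. Eliminating $B$, we find $\frac12(m-2)^2c(w)=-(m-2)c(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Fix $\varphi\ge0$, so that $c(U)\ge0$. We show that $c(U)=0$.

Suppose first that $h_0\ge-\lambda Ug$, and apply Lemma \ref{residue} to $h_0$. Since $v\ge-k\lambda U$, we obtain $\frac{m-2}2c(U)\le k\lambda\,c(U)$. But $k\lambda\le(n-4)\lambda<1\le\frac{m-2}2$. Hence $c(U)=0$.

Suppose next that $|P|\le\Lambda U$. Let $\mathsf N$ be the parallel subbundle orthogonal to all the $e_\alpha$. For a parallel subbundle $E\supset\mathsf N$, restrict $P$ to $E$, take its Ricci contraction in $E$, and extend the result by zero to a tensor $h^E$. Contracting the second Bianchi identity twice in $E$ shows that $h^E$ satisfies the hypotheses of Lemma \ref{residue}. In an orthonormal frame, with indices $a,b$ tangent to $\mathsf N$, put
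\[
w_0=\sum_{a,b}P_{abba},\qquad w_\alpha=\sum_aP_{a\alpha\alpha a},\qquad w_*=\sum_{\alpha,\beta}P_{\alpha\beta\beta\alpha}.
\]
These functions solve the heat equation. We apply the lemma three times.
\begin{enumerate}[(i)]
\item For $E=\mathsf N$ we have $w=w_0$ and $v=0$. So $c(w_0)=0$.
\item For $E=\mathsf N\oplus\RR e_\alpha$ we have $w=w_0+2w_\alpha$ and $v=w_\alpha$. So $c(w_\alpha)=-(m-2)c(w_\alpha)$, and $c(w_\alpha)=0$.
\item For $E=T\cR$ we have $w=U=w_0+2\sum w_\alpha+w_*$ and $v=\sum w_\alpha+w_*$. So $c(v)=c(w_*)=c(U)$, and the lemma forces $c(U)=0$.
\end{enumerate}

In both cases $\mu=0$, so $\bar U$ is smooth across $\{\rho=0\}$. Hence $\int_{B(p,\theta)}U(\cdot,t)\le C|B(p,\theta)|$ for $\theta\le1/2$ and almost every $t\in[0,1/2]$. By Fatou's lemma this holds for every such $t$, and the proposition follows.
\end{proof}

\section{A Harnack inequality for the scalar curvature}

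In this section all flows are pinched, with $n$ and $\Lambda$ or $\lambda$ fixed. For $a>0$, call $\by$ \emph{$(a,r)$-calm} if it has an $r$-successor $\bx$ with $r^2R(\bx)\le a$. Theorem \ref{harnack} will follow from the next statement.

\begin{Proposition}\label{HY}
For every $Y$ the following holds.

$\mathrm H(Y)$: There is $\epsilon>0$ such that, if $\by$ is $(a,r)$-calm with $a\le\epsilon$ and $\N_\by(r^2/\epsilon)\ge-Y$, then $r^2R(\by)\le a/\epsilon$.
\end{Proposition}

The statement $\mathrm H(Y)$ becomes stronger as $Y$ increases, and it is vacuous for $Y<0$. Let $Y_*\ge0$ be the supremum of all $Y$ for which it holds. Our goal is to show that $Y_*=\infty$.

\begin{Lemma}\label{step}
Suppose that $Y_*<\infty$. Then there is $\delta>0$ with the following property. If $\by$ is $(a,r)$-calm with $a\le\delta$ and $\N_\by(r^2/\delta)\ge-Y_*-\delta$, then $\by$ is $(a,\theta r)$-calm for some $\theta\in[\delta,1/2]$.
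\end{Lemma}

\begin{proof}
Suppose not. Take counterexamples $\by_i$ at time $0$, with $r=1$ and $a_i\le\delta_i\to0$. Let $\bx_i$ be the corresponding successors. By (H3) they form a quiet sequence. Let $X$ and $U$ be as in Section 3, and let $p$ be the point that Lemma \ref{succ} assigns to $\by_i$. It suffices to prove
\begin{equation}\label{goal}
\inf_{B(p,\theta)\cap\cR}U(\cdot,\theta^2)\le C\quad\text{for all small }\theta .
\end{equation}
Indeed, we can then fix $\theta\le1/2$ and $p'\in B(p,\theta)\cap\cR$ with $\theta^2U(p',\theta^2)<1$. The successors $\psi_i(p',\theta^2)$ show that $\by_i$ is $(a_i,\theta)$-calm for large $i$, a contradiction.

For $q\in\cR$, (H3) gives $\N_q(\tau)\ge-Y_*-C_q\tau^{-1/2}$ for $\tau\ge1$. By monotonicity and continuity, $\N_q(\tau)\ge-Y_*$ for all $q\in X$ and all $\tau>0$. If $Y_*=0$, then $X=\cR$ and \eqref{goal} is clear. So assume $Y_*>0$, and put
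\[
\Sigma=\{q\in X:\N_q\equiv-Y_*\}.
\]

\medskip\noindent\textbf{Claim.} $U$ is locally bounded on $(X\setminus\Sigma)\times I$.

Let $q\notin\Sigma$ and $t<1$. There are $Y<Y_*$ and $\tau>0$ such that $\N_{q'}(\tau)>-Y$ for all $q'$ near $q$. Take $\epsilon$ from $\mathrm H(Y)$. Choose $r$ so small that this entropy bound holds on $B(q,r)$, that $r^2\le\epsilon\tau$, and that $t+3r^2<1$. Fix $p'\in B(q,r/2)\cap\cR$.

Let $q'\in B(q,r/2)\cap\cR$ and $|t'-t|\le r^2$. By Lemma \ref{succ}, $\psi_i(p',t'+r^2)$ is an $r$-successor of $\psi_i(q',t')$ for large $i$. The latter point is therefore $(C_1a_i,r)$-calm, where
\[
C_1=1+r^2\max_{[t,t+2r^2]}U(p',\cdot).
\]
Now $\mathrm H(Y)$ gives $r^2U(q',t')\le C_1/\epsilon$. Since $C_1$ does not depend on $q'$ or $t'$, the claim follows.

\medskip
The claim proves \eqref{goal} when $p\notin\Sigma$. Let $p\in\Sigma$. By Proposition \ref{bam}(e), $X$ is a metric cone about each point of $\Sigma$. A cone with two vertices splits off the line through them; this is the cone-splitting principle of \cite{CN}. Hence $X=\RR^k\times C(L)$, where $\Sigma$ lies in $\{\rho=0\}$ and spans it affinely. The functions $y_\alpha$ are affine combinations of functions $d^2(q,\cdot)$ with $q\in\Sigma$, so \eqref{hess} holds.

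Every point of $\{\rho=0\}$ is a vertex of $X$. If one of them were regular, then $X$ would be Euclidean and $\N_p\equiv0$, contrary to $Y_*>0$. So $\{\rho=0\}\subset\cS$, and $k\le n-4$. Now the claim and Proposition \ref{linear} give \eqref{goal}.
\end{proof}

The next lemma is a version of Perelman's point selection.

\begin{Lemma}\label{pick}
Let $\by$ have time $0$. There are $r_*\in(0,1/2]$ and a point $\bz$ with time in $[-1,0]$ and $d^{-3}(\by,\bz)\le3A$ such that the following holds. If $\bz$ is $(a,r)$-calm for some $r\le r_*$, then
\[
a\ge c\,(r/r_*)^2\min\{1,R(\by)\},
\]
where $c>0$ depends only on $n$ and the pinching constant.
\end{Lemma}

\begin{proof}
We may assume $R(\by)>0$. Put $\phi=2A(1+t)-u_\by$ on $M\times[-3,0]$. By \eqref{u},
\[
\Box\phi=2A,\qquad|\nabla\phi|\le1,\qquad\phi\le2A,\qquad\phi(\by)\ge1 .
\]
The set $\{\phi\ge0\}$ is compact and lies in $\{t\ge-1,\ u_\by\le2A\}$. Let $\bz=(z,s)$ maximize $\phi^2R$ on this set, and put $\phi_0=\phi(\bz)$ and $R_0=R(\bz)$. Then $\phi_0^2R_0\ge R(\by)$.

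Let $\zeta$ be a smooth function of $\phi/\phi_0$ with values in $[0,1]$, equal to $0$ where $\phi\le\phi_0/2$ and to $1$ where $\phi\ge\phi_0$. Then $|\nabla\zeta|^2+|\Box\zeta|\le C\phi_0^{-2}$, and $R\le4R_0$ on the support of $\zeta$. The function $w=\zeta^2R^2/R_0^2$ satisfies $0\le w\le16$ and $w(\bz)=1$. Since $|{\Ric}|\le CR$,
\[
\Box w\le R_0^{-2}\Big(4\zeta^2R|{\Ric}|^2+R^2\big(\Box\zeta^2+8|\nabla\zeta|^2\big)\Big)\le C(R_0+\phi_0^{-2}).
\]
Put $r_*^2=c_0(R_0+\phi_0^{-2})^{-1}$ with $c_0$ small. Then $r_*\le1/2$, and $\int w\,d\nu_{\bz;s-2r^2}\ge1/2$ for all $r\le r_*$. Consequently
\[
\nu_{\bz;s-2r^2}(\{R\ge R_0/2\})\ge1/64 .
\]
By (H5) and \eqref{duhamel}, every $r$-successor $\bx$ of $\bz$ has $R(\bx)\ge cR_0$. Finally,
\[
r_*^2R_0=c_0\,\frac{\phi_0^2R_0}{1+\phi_0^2R_0}\ge\frac{c_0}2\min\{1,R(\by)\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{HY}]
Suppose $Y_*<\infty$, and take $\delta$ from Lemma \ref{step}. Then $\mathrm H(Y_*+\delta/2)$ fails. So there are $(a_i,1)$-calm points $\by_i$ at time $0$ and numbers $\epsilon_i\to0$ with
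\[
a_i\le\epsilon_i,\qquad\N_{\by_i}(1/\epsilon_i)\ge-Y_*-\delta/2,\qquad R(\by_i)/a_i\to\infty .
\]
The corresponding successors form a quiet sequence. Let $\bz_i$ and $r_{*i}$ be given by Lemma \ref{pick}. By (H3), applied at a large fixed scale, and by monotonicity, $\N_{\bz_i}(1/\delta)\ge-Y_*-\delta$ for large $i$.

By Lemma \ref{succ} and the convergence $R/a_i\to U$, the points $\bz_i$ are $(Ca_i,1/2)$-calm along a subsequence, with $C$ independent of $i$. Now apply Lemma \ref{step} repeatedly. Its entropy hypothesis persists as the scale decreases. We find that $\bz_i$ is $(Ca_i,r_i)$-calm for some $r_i\in[\delta r_{*i},r_{*i}]$. Lemma \ref{pick} then gives
\[
Ca_i\ge c\,\delta^2\min\{1,R(\by_i)\}.
\]
This is impossible, because $a_i\to0$ and $R(\by_i)/a_i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Suppose the theorem fails for some $Y$ and $D$. Take counterexamples $\bx_i,\by_i$ with $r=t=1$ and $\epsilon=1/i$. By the strong maximum principle, $a_i=R(\bx_i)>0$. By (H3), $\N_{\by_i}(1)\ge-Y'$ for a fixed $Y'$. Take $\epsilon'$ from $\mathrm H(Y')$, and fix $r'$ with $(r')^2<\min\{\epsilon',1/D\}$. By Lemma \ref{succ}, the points $\by_i$ are $(Ca_i,r')$-calm along a subsequence. So $R(\by_i)/a_i$ is bounded along it, a contradiction.
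\end{proof}

\section{Noncollapsing and the Nash entropy}

We now return to arbitrary ancient flows. Fix $\bo$ at time $0$, and put
\[
N=\N_\bo(1),\qquad u=u_\bo,\qquad\Omega_D(t)=\{u(\cdot,t)\le D\}.
\]

\begin{Lemma}\label{vol}
The following hold, with positive constants depending only on $n$ and $D$.
\begin{enumerate}[(i)]
\item If $t\in[-3,0]$ and $y\in\Omega_D(t)$, then $|\N_{(y,t)}(1)-N|\le C$.
\item $|\Omega_D(t)|\le Ce^N$ for $t\in[-3,0]$, and $\int_{-3}^0\int_{\Omega_D(t)}R\,dg_t\,dt\le Ce^N$.
\item If $y\in\Omega_D(0)$, $t\in[-2,-1]$ and $\nu_{(y,0);t}(S)\ge1/2$, then $|S|\ge ce^N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from (H3) and \eqref{u}, and part (iii) from (i), (H2) and (H4). For (ii), let $z$ be the center used to define $u$. The solution $v(\by)=\nu_{\by;-3}(B_{-3}(z,2D))$ of the heat equation is at least $1/2$ on $\{u\le D\}$. It satisfies $\frac d{dt}\int v\,dg_t=-\int Rv\,dg_t$. Its initial integral is $|B_{-3}(z,2D)|$, which is at most $Ce^N$ by (i) and (H4).
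\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
All constants in this proof are dimensional. We first show that an admissible ball $B_r=B_t(x,r)$ satisfies
\begin{equation}\label{lower}
|B_r|\ge c\,e^{\N_{(x,t)}(r^2)}r^n .
\end{equation}
By \cite[Theorem 1.1]{CMZb}, Perelman's $\W$-functional at any scale $s^2\le r^2$ is at least $\N_{(x,t)}(r^2)-C$ on normalized test functions supported in $B_r$. Let $s$ be the first of $r,r/2,r/4,\dots$ with $|B_s|\le3^n|B_{s/2}|$. Then $r^{-n}|B_r|\ge s^{-n}|B_s|$. Take the standard cutoff supported in $B_s$ and equal to $1$ on $B_{s/2}$. By admissibility, after normalization it gives the functional a value at most $\log(s^{-n}|B_s|)+C$. This proves \eqref{lower}, and hence $\bar\kappa\ge ce^W$.

For the upper bound, use Lemma \ref{vol} to choose $t\in[-2,-1]$ with $\int_{\Omega_{2A+1}(t)}R\le Ce^N$. Markov's inequality and part (iii) give $|\Omega_{2A}(t)|\ge ce^N$. For $y\in\Omega_{2A}(t)$, let $s(y)$ be the largest radius in $(0,1]$ for which $B_y=B_t(y,s(y))$ is admissible. Note that $B_y\subset\Omega_{2A+1}(t)$.

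Suppose that $s(y)<c_0<1$ for all such $y$. By maximality, $|B_y|=s(y)^2\int_{B_y}R$. By (H4) and \eqref{lower}, $|5B_y|\le C|B_y|$. Vitali's lemma gives disjoint balls $B_{y_j}$ whose fivefold enlargements cover $\Omega_{2A}(t)$. Therefore
\[
ce^N\le C\sum_j|B_{y_j}|\le Cc_0^2\int_{\Omega_{2A+1}(t)}R\le Cc_0^2e^N .
\]
This is false for a small dimensional $c_0$. So $s(y)\ge c_0$ for some $y$, and $\bar\kappa c_0^n\le|B_y|\le Ce^N$. After shifting time and rescaling, $N$ may be any value of the Nash entropy. Thus $\bar\kappa\le Ce^W$.
\end{proof}

For part (3) of Theorem \ref{main} we need a direction in which the flow almost splits. Noncompactness provides one in every dimension.

\begin{Lemma}\label{grad}
If $M$ is noncompact, there is $\bo'$ at time $0$ with $u(\bo')\le A+1$ and
\[
\int|\nabla u|^2d\nu_{\bo';-1}\ge c(n)>0 .
\]
\end{Lemma}

\begin{proof}
Since $u$ is proper, for each $b\in[A,A+1]$ there is $\bo_b$ at time $0$ with $u(\bo_b)=b$. Suppose that $\int|\nabla u|^2d\nu_{\bo_b;-1}\le\delta^2/2$ for all these $b$, where $\delta\le1$. By (H1) and Chebyshev's inequality, the set $S_b=\{|u(\cdot,-1)-b|\le2\delta\}$ has $\nu_{\bo_b;-1}(S_b)\ge3/4$. So $|S_b|\ge ce^N$ by Lemma \ref{vol}. The sets $S_A,S_{A+5\delta},\dots$ are disjoint and lie in $\Omega_{A+3}(-1)$, whose volume is at most $Ce^N$. Hence $\delta\ge c(n)$.
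\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Then there are flows satisfying the same hypothesis, with the same constants, and points $\bo_i$ such that $N_i=\N_{\bo_i}(1)\to-\infty$. Here we have rescaled and placed $\bo_i$ at time $0$. Let $u_i=u_{\bo_i}$, and let $Y=Y(n,\kappa)$ be a large number fixed below.

\medskip\noindent\emph{Step 1: choice of a point.}
In cases (1) and (2), apply Markov's inequality and (H2) to $\nu_{\bo_i;-1}$. This gives points $\bx_i$ at time $-1$ with
\begin{equation}\label{choice}
R(\bx_i)\le C,\qquad u_i(\bx_i)\le C .
\end{equation}

In case (3) we choose more carefully. Take $\bo_i'$ from Lemma \ref{grad}, and put $F(t)=\int|\nabla u_i|^2d\nu_{\bo_i';t}$. Since $\Box|\nabla u_i|^2=-2|\nabla^2u_i|^2$, the function $F$ is nonincreasing, and $c\le F\le1$ on $[-2,-1]$. Put $\sigma_i=e^{N_i/n}$. There is $t_i\in[-2+\sigma_i,-1]$ with $F(t_i-\sigma_i)-F(t_i)\le2\sigma_i$.

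The set $\{|\nabla u_i|^2\ge c/2\}$ has $\nu_{\bo_i';t_i}$-measure at least $c/2$. Markov's inequality and the semigroup property therefore give a point $\bx_i$ at time $t_i$ that satisfies \eqref{choice} and
\begin{equation}\label{choice4}
|\nabla u_i|^2(\bx_i)\ge c/2,\qquad\int_{t_i-\sigma_i}^{t_i}\!\int|\nabla^2u_i|^2d\nu_{\bx_i;t}\,dt\le C\sigma_i .
\end{equation}

\medskip\noindent\emph{Step 2: choice of a scale.}
In all cases $\N_{\bx_i}(1)\le N_i+C$ by Lemma \ref{vol}. For large $i$, choose $r_i<1$ with $\N_{\bx_i}(r_i^2)=-Y$. By (H2), $r_i\le Ce^{(N_i+Y)/n}\to0$. Rescale the flows so that $r_i$ becomes $1$, and shift $\bx_i$ to time $1$. We obtain a quiet sequence with $\N_{\bx_i}(1)=-Y$.

Let $z_i$ be a center of $\bx_i$ at time $0$. By (H3) and (H4), there is a dimensional constant $C_0$ such that
\begin{equation}\label{small}
|B_0(y,1)|\le C_0e^{-Y}\quad\text{for all }y\in B_0\big(z_i,\sqrt{2H_n}\big).
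\end{equation}
Fix $Y>0$ so that $C_0e^{-Y}<\kappa$. It remains to verify the curvature condition in the definition of noncollapsing for one of these balls.

\medskip\noindent\emph{Step 3: cases (1) and (2).}
Let $v_i=u_{(z_i,0)}$ in the rescaled flow. By Theorem \ref{harnack}, for each fixed $D$ we have $R\to0$ uniformly on $\{v_i\le D,\ -3\le t\le0\}$. Since $v_i\le A+1$ on $B_0(z_i,1)$, this contradicts strong noncollapsing and settles case (2).

In case (1), $|{\Rm}|\to0$ on the same set. We check that this set contains $B_0(z_i,1)\times[-1,0]$. Choose a cutoff $\zeta$, depending on $v_i$ and $t$, that is supported in $\{v_i<D,\ t>-2\}$ and equals $1$ on $\{v_i\le D-1,\ t\ge-1\}$. By \eqref{u}, we can arrange that $|\nabla\zeta|+|\Box\zeta|$ is bounded independently of $D$. We have
\[
\Box|\nabla^2v_i|^2\le-2|\nabla^3v_i|^2+C(n)|{\Rm}|\,|\nabla^2v_i|^2 .
\]
So $\zeta^2|\nabla^2v_i|^2+C(n)|\nabla v_i|^2$ is a subsolution of the heat equation for large $i$, with a suitable constant $C(n)$. The maximum principle gives $|\partial_tv_i|=|\Delta v_i|\le C_1(n)$ where $\zeta=1$.

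Take $D=A+C_1(n)+3$. Then every worldline starting in $B_0(z_i,1)$ stays in $\{v_i<D-1\}$ back to time $-1$. Hence $|{\Rm}|\le1$ on $B_0(z_i,1)\times[-1,0]$ for large $i$, which contradicts weak noncollapsing.

\medskip\noindent\emph{Step 4: case (3).}
Let $X$ be the limit of the quiet sequence. Both quantities in \eqref{choice4} are unchanged when $u_i$ is rescaled as a length. The time interval in \eqref{choice4} now has length $\sigma_i/r_i^2\to\infty$. The gradients $\nabla u_i$ are bounded and solve a linear parabolic system. By \eqref{choice4}, a subsequence converges on $\cR\times I$ to a vector field $V$ that is parallel on each time slice. It is nonzero on each slice, because
\[
\int|\nabla u_i|^2d\nu_{\bx_i;t}\ge|\nabla u_i|^2(\bx_i)\ge c/2
\]
and no mass is lost in Proposition \ref{bam}(b).

By Proposition \ref{bam}(f), $X$ is an orbifold whose local groups act freely on $S^3$. In an orbifold chart, $V$ extends across the origin and gives a nonzero vector fixed by the local group. So these groups are trivial, and $X=\cR$ is a complete manifold. It is locally the product of a line and a Ricci-flat three-manifold, so it is flat.

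Choose a compact set $\Omega\subset X$ carrying more than half of the limit measure at time $0$. For large $i$, its image under $\psi_i$ meets $B_0(z_i,\sqrt{2H_n})$ at some point $y_i$. By smooth convergence, $|{\Rm}|\to0$ on $B_0(y_i,1)\times[-1,0]$. Together with \eqref{small}, this contradicts weak noncollapsing.
\end{proof}

\section{Applications to steady solitons}

A complete steady gradient Ricci soliton with bounded curvature generates an ancient flow. Theorem \ref{main}(3) therefore answers the question of \cite{BCMZ} for noncompact four-dimensional solitons with bounded curvature.

\begin{Corollary}
For a complete noncompact four-dimensional steady gradient Ricci soliton with bounded curvature, weak noncollapsing, strong noncollapsing and bounded entropy are equivalent.
\end{Corollary}

Finally, we give the examples promised in the introduction. Let $M$ be the product of a Ricci-flat K3 surface with $\RR^k$, where $k\ge0$. This is a steady soliton with $\Ric=0$. It satisfies the second inequality in \eqref{MZ}, because $\ell=d^2/(4\tau)$.

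The K3 factor is compact and not flat, so the condition $|{\Rm}|\le r^{-2}$ on a ball of radius $r$ forces $r$ to be bounded. Hence the flow is weakly noncollapsed. Its volume growth is of order $r^k$ with $k<n$, so $W=-\infty$ by \eqref{lower}. This proves the three remarks after Theorem \ref{main}. It also shows that the corollary fails for weak noncollapsing in every dimension $n\ge5$.

\end{document}
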